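\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{conjAp}{Conjecture $\mathbf{A}^{\mathrm{padded}}$}
\newtheorem*{thrmA}{Theorem 1}
\newtheorem*{thrmB}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\FCt{\mathrm{FC}_3}
\newcommand\Ap{\mathbf{A}^{\mathrm{padded}}}
\newcommand\under{\mathbin{\backslash}}

\title[Property H and padded reduction]{Property H and padded reduction for Artin--Tits groups determined by their triples of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Property~H, and the padded multifraction reduction conjecture of Dehornoy, Holt, and Rees, for every Artin--Tits group in which each non-spherical set of generators contains a non-spherical set with at most three elements, and for every group of cyclic type. This covers type FC, sufficiently large type, all two-dimensional groups, all affine braid groups, and the group with exponents $3,3,3,3,3,2$ that was singled out as the first open case.
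\end{abstract}

\maketitle

Dehornoy and Godelle~\cite{DG} conjectured that every Artin--Tits group has \emph{Property~H}: a word that represents~$1$ can be emptied without ever inserting a factor $ss^{-1}$ or $s^{-1}s$. (The permitted moves are listed in Subsection~\ref{SS:Paths}.) Dehornoy, Holt, and Rees~\cite{DHR} showed that Property~H amounts to semi-convergence, up to padding, of the multifraction reduction of~\cite{D1,D2}. They proposed an effective version.

\begin{conjAp}
Each Artin--Tits monoid admits a Turing-computable map~$f$ such that every multifraction~$\underline a$ representing~$1$ reduces to a trivial multifraction once $2f(\underline a)$ trivial entries have been put in front of it.
\end{conjAp}

The word problem, which motivated both conjectures, was recently solved for all Artin--Tits groups by means of a categorical action~\cite{O}. That solution makes the two conjectures equivalent, but it does not rewrite words and it decides neither. Property~H is known in type FC~\cite{DG} and in sufficiently large type~\cite{GR,DHR}, and insertion-free rewriting systems are known when the Coxeter graph has no induced subgraph of type $A_3$ or~$B_3$ \cite{BCM,BCHMR}. To our knowledge, the conjectures were open for every irreducible non-spherical group with finite exponents whose graph does contain $A_3$ or~$B_3$. One such group, with exponents $3,3,3,3,3,2$, is named in~\cite{DHR} as the first case to be understood.

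Type FC means that every non-spherical set of generators contains a non-spherical pair. We say that a group has \emph{type~$\FCt$} if every non-spherical set of generators contains a non-spherical pair or triple. A group has \emph{cyclic type} if its Coxeter graph is a cycle and every proper set of generators is spherical. Our main results are the following.

\begin{thrmA}
Every Artin--Tits group of type~$\FCt$ or of cyclic type has Property~H.
\end{thrmA}

\begin{thrmB}
Conjecture~$\Ap$ holds for every Artin--Tits monoid of type~$\FCt$ or of cyclic type.
\end{thrmB}

Type~$\FCt$ contains type FC, sufficiently large type, all two-dimensional groups, and the group with exponents $3,3,3,3,3,2$. It puts no restriction on the spherical parabolic subgroups. Cyclic type contains~$\widetilde A_n$ for all $n\ge2$. Together, they contain all groups on at most four generators except the six whose graph is a minimal non-spherical tree on four vertices. They do not contain every group treated in~\cite{BCHMR}, and we do not settle the conjectures in general.

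The proof is an induction on the number of generators, which requires a stronger statement than Property~H. We give weights to pairs of intersecting parabolic cosets, and we prove two things at once: cycles of cosets have weight at least~$2\pi$, and a word can be made to follow any chain of cosets of weight less than~$\pi$ that joins its endpoints.

The complexes we use are the relative Artin complexes of Huang~\cite{Hu1}. The study of their short cycles, and the idea of passing such information from links to the whole complex, come from \cite{AS,CMV,Hu1,Hu2,HP}. In particular, our statement on cycles contains Huang's results on $4$-cycles along an edge in spherical type. The new point is the statement on words, together with a system of weights for which the induction closes. For the spherical case, we borrow from \cite{BT,O} the idea of measuring group elements by dimensions of cohomology in a categorical action.

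There are three sections. The first sets up the two properties and proves the induction step, and the second establishes them in spherical type. The third treats cyclic type and derives the theorems.

\section{Chains and cycles of cosets}

Subsection~\ref{SS:Paths} fixes the terminology, and Subsection~\ref{SS:Two} introduces the two properties. Subsections~\ref{SS:Local} and~\ref{SS:Step} show that they pass from the proper parabolic subgroups to the whole group whenever there is a non-spherical pair or triple.

\subsection{Paths and cosets}\label{SS:Paths}

Let $A$ be the Artin--Tits group on a finite set~$S$, with exponents~$m_{st}$. In its Coxeter graph~$\Gamma$, the generators $s$ and~$t$ are joined when $m_{st}\ge3$. For $X\subseteq S$, we write $A_X$ and~$A_X^+$ for the subgroup and the submonoid generated by~$X$, and we put $A^+=A_S^+$. The set~$X$ is \emph{spherical} if it generates a finite Coxeter group.

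For a word~$w$ in $S\cup\overline S$, let $\overline w$ be its formal inverse. The \emph{special transformations} of~\cite{DHR} are:
\begin{itemize}
\item replacing a positive factor~$u$ by a positive word~$u'$ that represents the same element of the monoid, or replacing $\overline u$ by~$\overline{u'}$;
\item deleting a factor $\overline ss$, or replacing $\overline st$ by $v\overline u$ when $sv=tu$ is a defining relation (right reversing);
\item deleting a factor $s\overline s$, or replacing $s\overline t$ by $\overline vu$ when $vs=ut$ is a defining relation (left reversing).
\end{itemize}
This list is invariant under $w\mapsto\overline w$. Property~H says that every word representing~$1$ can be brought to the empty word by special transformations.

A \emph{path} is a word together with a starting point in~$A$; we view it in the Cayley graph. To \emph{transform} a path is to apply finitely many special transformations to its word. A \emph{coset} is a set~$gA_X$, and a \emph{vertex of type~$s$} is a coset of~$A_{S\setminus\{s\}}$. Two sets \emph{meet} if they have a common element. Distinct vertices of one type are disjoint.

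We use two standard facts. First, $A_X$ is the Artin--Tits group on~$X$, and $A_X\cap A_Y=A_{X\cap Y}$ \cite{vdL}. So every coset is, up to translation, an Artin--Tits group, and a coset~$C$ that meets a coset~$R$ has a \emph{trace} $C\cap R$, which is a coset of~$R$. Second, finitely many vertices that meet pairwise have a common element \cite[Section~4]{GP}. Since each coset is the intersection of the vertices containing it, the same holds for arbitrary cosets. We call this the \emph{flag property}.

A vertex of type~$u$ is a direct product over the components of $\Gamma\setminus\{u\}$. This gives:

\begin{lemm}\label{L:Side}
If two disjoint vertices meet a vertex of type~$u$, then their types lie in the same component of $\Gamma\setminus\{u\}$.
\end{lemm}

\subsection{The two properties}\label{SS:Two}

Put $\mu_{st}=m_{st}$ for $m_{st}\le4$, put $\mu_{st}=4$ for $m_{st}=5$, and put $\mu_{st}=6$ for $6\le m_{st}\le\infty$.

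\begin{defi}
The \emph{weight} of a pair of cosets is $\pi/\mu_{st}$ if they are vertices of distinct types $s,t$, and $\pi/2$ otherwise. A \emph{chain} is a sequence of cosets $(C_0,\dots,C_l)$, with $l\ge0$, in which $C_i$ meets~$C_j$ if and only if $|i-j|\le1$. A \emph{cycle} is a cyclic sequence of at least four cosets in which two different terms meet if and only if they are consecutive. A \emph{corner} is a pair of consecutive terms. The weight of a sequence is the sum of the weights of its corners.
\end{defi}

A path \emph{follows} a sequence $(C_0,\dots,C_l)$ if it is a concatenation $P_0\cdots P_l$, where $P_i$ is a possibly empty path lying in~$C_i$. We consider two properties of~$A$.

\smallskip
\noindent\textbf{(Cyc)} Every cycle has weight at least~$2\pi$.

\smallskip
\noindent\textbf{(Path)} If $(C_0,\dots,C_l)$ is a chain of weight less than~$\pi$, then every path from~$C_0$ to~$C_l$ can be transformed into one that follows the chain.

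\smallskip
For $l=0$, (Path) says that a word representing an element of~$A_X$ can be transformed into a word in $X\cup\overline X$. For $X=\varnothing$, this is Property~H. The induction step is:

\begin{prop}\label{P:Step}
Assume that $S$ contains a non-spherical pair or triple, and that $A_X$ satisfies \textup{(Cyc)} and \textup{(Path)} for every $X\subsetneq S$. Then $A$ satisfies \textup{(Cyc)} and \textup{(Path)}.
\end{prop}

These hypotheses are in force until the end of the section.

\subsection{Working inside one vertex}\label{SS:Local}

\begin{lemm}\label{L:Local}
Let $R$ be a vertex. Then \textup{(Cyc)} holds for the cycles whose terms all meet~$R$. Likewise, \textup{(Path)} holds for the chains whose terms all meet~$R$ and the paths lying in~$R$.
\end{lemm}

\begin{proof}
Suppose that a term~$C_i$ contains~$R$. Then it meets all the terms, which is impossible in a cycle. In a chain it forces $l-1\le i\le1$, and a path in~$R$ from~$C_0$ to~$C_l$ already follows the chain.

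Otherwise, each term that is a vertex has as its trace a vertex of~$R$ of the same type. By the flag property, the traces form a cycle, or a chain, in~$R$, and its weight is no larger. The induction hypothesis applies.
\end{proof}

\begin{lemm}\label{L:Ladder}
Let $(B_0,\dots,B_p)$ and $(C_0,\dots,C_q)$ be chains whose terms all meet a vertex~$R$ and whose weights have sum less than~$\pi$. Assume that $B_0$ meets~$C_0$ and $B_p$ meets~$C_q$. Then one can go from $(0,0)$ to $(p,q)$, increasing one coordinate by~$1$ at each step, through pairs $(i,j)$ such that $B_i$ meets~$C_j$.
\end{lemm}

\begin{proof}
This is clear for $p+q\le1$. Otherwise the cyclic sequence $B_0,\dots,B_p$, $C_q,\dots,C_0$ has at least four terms and weight less than~$2\pi$. By Lemma~\ref{L:Local}, it is not a cycle. So $B_i$ meets~$C_j$ for some $(i,j)$ other than $(0,0)$ and $(p,q)$. Cut both chains there and use induction on $p+q$.
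\end{proof}

Choose a minimal non-spherical set $\Lambda\subseteq S$ with at most three elements. Let $K$ be the simplicial complex on the vertices whose type lies in~$\Lambda$, a set of vertices spanning a simplex when they have a common element. No defining relation involves all the elements of~$\Lambda$. So $K$ is the nerve of a covering of the Cayley $2$-complex by connected subcomplexes, and hence it is simply connected.

If $\Lambda$ is a pair, $K$ is a tree. If $\Lambda$ is a triple, we declare that the angle at~$R$ of a triangle $\{R,B,B'\}$ is the weight of $(B,B')$. In increasing order, the three exponents of~$\Lambda$ are at least $(2,3,6)$, $(2,4,4)$, or $(3,3,3)$. Therefore \emph{the angles of each triangle have sum at most~$\pi$}.

In this case the link of a vertex~$R$ of~$K$ is a simple bipartite graph on vertices of two types~$s,t$. By the flag property, a shortest circuit of the link is a cycle in the sense above. By Lemma~\ref{L:Local}, the link has girth at least~$2\mu_{st}$. Consequently, \emph{a closed non-backtracking walk in a link has weight at least~$2\pi$, and a non-backtracking walk of weight less than~$\pi$ is a chain}.

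\subsection{Proof of Proposition~\ref{P:Step}}\label{SS:Step}

We treat the two properties together. A \emph{polygon} is one of the following:
\begin{itemize}
\item a cycle of weight less than~$2\pi$, whose terms are called the \emph{sides};
\item a chain $(C_0,\dots,C_l)$ of weight less than~$\pi$, with a path~$P$ from~$C_0$ to~$C_l$. The sides are then $P,C_l,\dots,C_0$, in this cyclic order, and the two corners next to~$P$ have weight~$\pi/2$.
\end{itemize}
In both cases the total weight of the corners is less than~$2\pi$.

\begin{defi}
A \emph{frame} of a polygon is a cyclic sequence of pairs $(R,\Sigma)$, with $R$ a vertex of~$K$ and $\Sigma$ a side, such that:
\begin{enumerate}
\item[(i)] from one pair to the next, either $R$ is replaced by an adjacent vertex or $\Sigma$ is replaced by the next side, and $\Sigma$ goes exactly once round the polygon;
\item[(ii)] $R$ meets~$\Sigma$ whenever $\Sigma$ is a coset;
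\item[(iii)] if a path~$P$ is a side, it is cut into consecutive pieces, one for each pair $(R,P)$, and each piece lies in the corresponding vertex~$R$.
\end{enumerate}
\end{defi}

Frames exist. Indeed, choose a common element of the two sides at each corner, taking the endpoints of~$P$ when $P$ is a side, and join these elements by paths inside the cosets. Each edge of the Cayley graph lies in a vertex of~$K$, and two vertices of~$K$ through one element are equal or adjacent.

The successive values of~$R$ form a closed walk in~$K$, and each corner of the polygon is passed at one position of this walk. The \emph{complexity} of a frame is the pair (area, length) of the walk, ordered lexicographically. Here the area is the least number of triangles in a disc diagram bounded by the walk.

\begin{lemm}\label{L:GB}
If the walk has positive length, then it has three consecutive positions $B_0,R,B_p$, and the link of~$R$ contains a chain $(B_0,\dots,B_p)$, such that:
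\begin{enumerate}
\item[(i)] the weight~$\theta$ of this chain and the total weight~$\kappa$ of the corners passed at the position~$R$ satisfy $\theta+\kappa<\pi$;
\item[(ii)] replacing $B_0,R,B_p$ by $B_0,B_1,\dots,B_p$ lowers the complexity of the walk.
\end{enumerate}
\end{lemm}

\begin{proof}
Take a disc diagram~$D$ of least area; it may be singular. It is reduced, so the links of its $0$-cells map to non-backtracking walks in links of~$K$. Pull back the angles. Let $\theta_v$ be the total angle at a $0$-cell~$v$, and let $\chi_v$ be the Euler characteristic of its link. As triangles have angle sum at most~$\pi$, the combinatorial Gauss--Bonnet formula~\cite{MW} gives
\[ \sum_v(2\pi-\pi\chi_v-\theta_v)\ge2\pi. \]
An interior $0$-cell has $\chi_v=0$ and $\theta_v\ge2\pi$. A boundary $0$-cell with disconnected link has $\chi_v\ge2$. Neither contributes positively.

Each remaining $0$-cell occurs at exactly one position of the walk, has an arc or a point as its link, and contributes $\pi-\theta_v$. The corners have total weight less than~$2\pi$, so one of these $0$-cells satisfies $\pi-\theta_v>\kappa$. Its link maps to a chain $(B_0,\dots,B_p)$. Deleting its open star from~$D$ leaves a diagram for the modified walk. This diagram has $p$ fewer triangles, and if $p=0$ the walk is shorter.
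\end{proof}

We now prove that polygons of the first kind do not exist, and that in a polygon of the second kind $P$ can be transformed so as to follow the chain. We use induction on~$l$ (for the second kind), and then on the complexity of a frame.

If the walk has length~$0$, Lemma~\ref{L:Local} concludes. For a polygon of the first kind, the same lemma allows us to assume that no vertex meets all the sides. Take a position~$R$ as in Lemma~\ref{L:GB}. There the frame reads
\[ (B_0,\Sigma_0),\ (R,\Sigma_0),\ \dots,\ (R,\Sigma_q),\ (B_p,\Sigma_q). \]

\emph{Case 1: all the $\Sigma_j$ are cosets.} They form a chain of weight~$\kappa$. For a polygon of the first kind, this holds because they do not exhaust the cycle. Lemma~\ref{L:Ladder} provides a sequence of pairs $(B_i,\Sigma_j)$ from $(B_0,\Sigma_0)$ to $(B_p,\Sigma_q)$. Substituting it yields a frame of lower complexity.

\emph{Case 2: $q=0$ and $\Sigma_0=P$.} The piece of~$P$ at this position lies in~$R$ and goes from~$B_0$ to~$B_p$. By Lemma~\ref{L:Local}, it can be transformed so as to follow $(B_0,\dots,B_p)$. Merge its first and last parts with the neighbouring pieces. The new path has a frame of lower complexity.

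\emph{Case 3: $q\ge1$ and $P$ is one of the~$\Sigma_j$.} Since $\kappa<\pi$, exactly one of the two corners next to~$P$ is passed at~$R$. After reversing the direction if necessary, we may assume
\[ (\Sigma_0,\dots,\Sigma_q)=(P,C_l,\dots,C_j). \]
The last piece~$Q$ of~$P$ then lies in~$R$ and goes from~$B_0$ to~$C_l$, and $B_p$ meets~$C_j$. Let $i$ be least such that $B_i$ meets some~$C_k$ with $j\le k\le l$, and take the greatest such~$k$. Then
\[ (B_0,\dots,B_i,C_k,\dots,C_l) \]
is a chain of weight at most $\theta+\pi/2+(\kappa-\pi/2)<\pi$. By Lemma~\ref{L:Local}, we can transform~$Q$ so that it follows this chain. Now $P$ has become $P'P''$, where $P''$ follows $(C_k,\dots,C_l)$ and $P'$ goes from~$C_0$ to~$C_k$, its last pieces lying in $B_0,\dots,B_i$. It suffices to transform~$P'$ into a path that follows $(C_0,\dots,C_k)$.

If $k<l$, this is possible by the induction on~$l$. If $k=l$, apply Lemma~\ref{L:Ladder} to $(B_i,\dots,B_p)$ and $(C_l,\dots,C_j)$. The pairs $(B_0,P'),\dots,(B_i,P')$, followed by the pairs given by that lemma, replace the displayed part of the frame. We obtain a frame for~$P'$ whose walk is the modified walk of Lemma~\ref{L:GB}, so it has lower complexity. This completes the proof. \qed

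\section{Artin--Tits groups of spherical type}

Throughout this section $S$ is spherical, so $\Gamma$ is a forest. We prove the base of the induction.

\begin{prop}\label{P:Sph}
Every Artin--Tits group of spherical type satisfies \textup{(Cyc)} and \textup{(Path)}.
\end{prop}

Subsection~\ref{SS:Int} turns the problem into one about intervals in a lattice. Chains with three terms are handled in Subsection~\ref{SS:Three}, and walks along an edge with exponent at least~$4$ in Subsection~\ref{SS:Four}. Subsection~\ref{SS:SphProof} shows that nothing else is needed.

\subsection{Intervals}\label{SS:Int}

Write $g\le h$ for $g^{-1}h\in A^+$. This is a left-invariant lattice order with finite intervals, and every coset is a convex sublattice \cite{BS}. Put
\[ I(g,h)=\{k\mid g\wedge h\le k\le g\vee h\}. \]
Three convex sublattices that meet pairwise have a common element: if $a,b,c$ lie in the three intersections, take $(a\wedge b)\vee(b\wedge c)\vee(c\wedge a)$.

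Right reversing terminates in spherical type and turns any word into a word $u\overline v$ with $u,v$ positive \cite[Section~1]{DG}. We may then cancel the greatest common right divisor of $u$ and~$v$. Hence any path from~$g$ to~$h$ can be transformed into any path that goes up from~$g$ to $g\vee h$ and then down to~$h$. Symmetrically, it can be transformed into any path that goes down to $g\wedge h$ and then up to~$h$. In particular, (Path) holds for $l=0$.

\begin{defi}
A coset~$D$ is \emph{between} the cosets $C$ and~$C'$ if it meets $I(g,h)$ for all $g\in C$ and $h\in C'$. A coset is \emph{above}~$g$ if it contains an element $k\ge g$.
\end{defi}

\begin{lemm}\label{L:Through}
Assume that $D$ meets~$C$ and is between $C$ and~$C'$. Then every path from~$C$ to~$C'$ can be transformed into a path $QP'$, where $Q$ lies in~$C$ and ends in~$D$.
\end{lemm}

\begin{proof}
Let the path go from~$g$ to~$h$, and let $e$ be the greatest element of~$C$ with $g\le e\le g\vee h$. The convex sublattices $C$, $D$, and $I(e,h)$ meet pairwise, so they have a common element~$k$. We have $k\vee e\in C$ and $k\vee e\le g\vee h$, whence $k\le e$.

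First transform the path so that it begins by going up from~$g$ to~$e$. Then transform the rest so that it goes down from~$e$ to $e\wedge h$ through~$k$. The part from~$g$ to~$k$ lies in~$C$.
\end{proof}

To prove that $D$ is between $C$ and~$C'$, we shall check the following condition:
\begin{equation}\label{E:Above}
\text{if $C$ and $C'$ are both above an element, then so is $D$.}
\end{equation}
The automorphism $s\mapsto s^{-1}$ reverses the order and preserves all our hypotheses, so the dual condition will hold as well. This suffices. Indeed, for $g\in C$ and $h\in C'$ we obtain $k_1,k_2\in D$ with $k_1\ge g\wedge h$ and $k_2\le g\vee h$, and then $k_2\vee(g\wedge h)$ lies in $D\cap I(g,h)$.

\subsection{Chains with three terms}\label{SS:Three}

For $a,b\in A^+$, define $a\under b$ by $a\vee b=a(a\under b)$. The \emph{letters} of a positive element are the generators occurring in any positive word for it. Those of $a\vee b$ are those of~$a$ together with those of~$b$.

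\begin{lemm}\label{L:Gate}
Let $Z$ be a vertex of type~$u$ that meets the cosets $C$ and~$C'$, and let $t$ be a neighbour of~$u$ in~$\Gamma$. If no vertex of type~$t$ meets all of $Z,C,C'$, then $Z$ is between $C$ and~$C'$.
\end{lemm}

\begin{proof}
Suppose that $C$ and~$C'$ are above~$g$ and $Z$ is not. We shall find a vertex of type~$t$ that meets all three.

Choose $k\in C\cap Z$ and $k'\in C'\cap Z$, and put $z_0=k\wedge k'\in Z$. As $Z$ is not above~$g$, we can write $z_0\vee g=z_0e_1ue_2$ with $e_1\in A^+_{S\setminus\{u\}}$ and $e_2\in A^+$. Translate so that $z_0e_1=1$. Then $Z=A_{S\setminus\{u\}}$ and $u\le k\vee g$. Since $C$ is above~$g$, it contains $k\vee g$. By convexity, it contains $b=k\vee1$ and $b\vee u$. Thus
\[ C=bA_X,\qquad b\in A^+_{S\setminus\{u\}},\qquad b\under u\in A_X^+ \]
for some $X\subseteq S$. We show that $C$ meets $A_{S\setminus\{t\}}$. The same argument applies to~$C'$, and this will finish the proof.

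Let $J$ be the component of $\Gamma\setminus\{u\}$ containing~$t$. Its only neighbour of~$u$ is~$t$. Write $b=b'b_1b_2$, where $b'$ has no letter in $J\cup\{u\}$, where $b_1\in A^+_{J\setminus\{t\}}$, and where $b_2\in A_J^+$ has no left divisor in $J\setminus\{t\}$. As $b_1$ commutes with~$u$, we have $b_1b_2\vee u=b_1b_2(b_2\under u)$. As $b'$ commutes with~$b_1b_2$, it follows that $b_2\under u\le b'(b\under u)$. Hence the letters of $b_2\under u$ that lie in~$J$ belong to~$X$.

It is therefore enough to prove that \emph{every letter of~$b_2$ is a letter of $b_2\under u$}. For then $b_2\in A_X$, and $b'b_1$ lies in $C\cap A_{S\setminus\{t\}}$. Write $b_2=x_1\cdots x_n$ with $x_i\in J$, and put $c_i=(x_1\cdots x_i)\under u$. Thus $c_0=u$ and $c_i=x_i\under c_{i-1}$. We need two observations.

(a) \emph{No $c_i$ has a left divisor in~$J$.} Let $d=\Delta_J^{-1}\Delta_{J\cup\{u\}}$, where $\Delta$ denotes Garside elements. The only generator that left-divides~$d$ is~$u$, and $d^{-1}xd$ is a generator for each $x\in J$. So $u\le d\le x_1\cdots x_id$, and therefore $c_i\le d$.

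(b) \emph{Let $x\in S$ and $c,c'\in A^+$. If $c\le xc'$, $x\not\le c$, and $x$ is not a letter of~$c'$, then every letter of~$c$ differs from~$x$ and commutes with it.} Indeed, let $y$ be a generator with $y\le c$. Then $y\ne x$ and $x\under y\le c'$, which forces $m_{xy}=2$. Cancel~$y$ from $c$ and~$c'$, and use induction on the length of~$c$.

We now show by induction that $u,x_1,\dots,x_i$ are letters of~$c_i$. Every letter of~$c_{i-1}$ other than~$x_i$ is a letter of~$c_i$, so only~$x_i$ is in question. Now $x_i$ is equal or adjacent to one of $u,x_1,\dots,x_{i-1}$. For otherwise it would left-divide~$b_2$, and so be~$t$, which is adjacent to~$u$. Since $c_{i-1}\le x_ic_i$, observations (a) and~(b) show that $x_i$ is a letter of~$c_i$.
\end{proof}

\subsection{Edges with exponent at least four}\label{SS:Four}

\begin{lemm}\label{L:Alt}
Assume $m=m_{tu}\ge4$. Let $V_0,\dots,V_l$ be vertices of types $t$ and~$u$ alternately, such that consecutive ones meet and $V_{i-1}\ne V_{i+1}$ for $0<i<l$.
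\begin{enumerate}
\item[(i)] If $l<m$, then each~$V_i$ is between $V_0$ and~$V_l$.
\item[(ii)] If $l=6$, then $V_6\ne V_0$.
\end{enumerate}
\end{lemm}

The rest of the subsection proves this lemma. Passing to a direct factor, we may assume that $\Gamma$ is connected. Its type is then $I_2(m)$, $B_n$, $F_4$, $H_3$, or~$H_4$. In each case, deleting one of $t,u$ leaves the other as an end of a component of type~$A$. We call $t$ the type of~$V_0$.

We use the standard unfolding of~$\Gamma$ into a graph~$\widetilde\Gamma$ of type $A_{m-1}$, $A_{2n-1}$, $E_6$, $D_6$, or~$E_8$, respectively. Each node of~$\widetilde\Gamma$ lies over an element of~$S$, and nodes over the same element are not adjacent. Let $\widetilde A$ be the Artin--Tits group of~$\widetilde\Gamma$, with generators~$\sigma_i$. Sending $s$ to the product of the~$\sigma_i$ with $i$ over~$s$ defines a homomorphism $A\to\widetilde A$, which is injective and preserves least common multiples on the monoids \cite{Cr,Go}. In particular, for $a\in A^+$, we have $s\le a$ if and only if $\sigma_i$ left-divides the image of~$a$ for all $i$ over~$s$.

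The nodes over $t$ and~$u$ span a path with $m-1$ nodes. We give its $k$th node~$i$ the coefficient $\rho_i=\sin(k\pi/m)$. The coefficients of the neighbours of~$i$ on this path then have sum $2\cos(\pi/m)\rho_i$.

Enlarge~$\widetilde\Gamma$ by a triangle, one of whose nodes, called~$0$, is joined to all the nodes over~$t$. The resulting graph is connected and not of Dynkin type. Let $\Pi$ be its completed preprojective algebra over~$\mathbb C$, with idempotents~$e_i$ and simple left modules~$L_i$. Let $\mathcal D$ be the bounded derived category of complexes with finite-length cohomology, and let $\mathcal D^{\ge0}$ consist of those with no cohomology in negative degrees.

Put $I_i=\Pi(1-e_i)\Pi$. We use the following theorem of Buan, Iyama, Reiten, and Scott~\cite{BIRS}. For a reduced word $i_1\cdots i_k$, the derived tensor product of $I_{i_1},\dots,I_{i_k}$ is the ideal $I_{i_1}\cdots I_{i_k}$. This ideal depends only on the corresponding element of the Coxeter group, and it is a tilting module of projective dimension at most~$1$ with endomorphism ring~$\Pi$.

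Hence the equivalences $E\cdot\sigma_i=\mathrm{RHom}_\Pi(I_i,E)$ define a right action of~$\widetilde A$, and so of~$A$, on the isomorphism classes of~$\mathcal D$. A simple element of~$\widetilde A^+$, that is, the lift of a reduced word, sends a module to a complex with cohomology in degrees $0$ and~$1$. A positive element~$a$ preserves~$\mathcal D^{\ge0}$. For $E\in\mathcal D^{\ge0}$ we have $H^0(E\cdot a)=H^0(H^0(E)\cdot a)$, and $N\mapsto H^0(N\cdot a)$ is left exact on modules.

Let $E'=E\cdot\sigma_i$, so that $E=I_i\otimes^{\mathbf L}E'$. The inclusion $I_i\subset\Pi$ induces module maps
\begin{equation}\label{E:Nat}
H^k(E)\longrightarrow H^k(E'),
\end{equation}
which are bijective at every node other than~$i$. The standard resolution
\[ 0\to e_i\Pi\to\bigoplus_{j\sim i}e_j\Pi\to e_iI_i\to0 \]
gives an exact triangle
\begin{equation}\label{E:Tri}
e_iE'\longrightarrow\bigoplus_{j\sim i}e_jE\longrightarrow e_iE\longrightarrow .
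\end{equation}
The first map is given, up to fixed signs, by the arrows leaving~$i$ in~$E'$, and the second by the arrows entering~$i$ in~$E$. It follows that $L_i\cdot\sigma_i=L_i[-1]$, that $\sigma_i$ fixes~$L_j$ when $j$ is neither~$i$ nor adjacent to it, and that $\sigma_i$ acts on dimension vectors as the simple reflection.

The next lemma is a variant of a result of Brav and Thomas~\cite{BT}.

\begin{lemm}\label{L:Detect}
For $a\in\widetilde A^+$ and $i\in\widetilde\Gamma$, we have $H^0(L_i\cdot a)=0$ if and only if $\sigma_i\le a$.
\end{lemm}

\begin{proof}
If $\sigma_i\le a$, use $L_i\cdot\sigma_i=L_i[-1]$. Otherwise let $a=w_1\cdots w_r$ be the greedy normal form, and put $E_k=L_i\cdot w_1\cdots w_k$. We show by induction that $H^0(E_k)\ne0$.

Let $L_j$ be a simple submodule of $H^0(E_{k-1})$. We claim that $\sigma_j\not\le w_k$. This is clear for $k=1$. For $k>1$, if $\sigma_j\le w_k$, then $\sigma_j$ right-divides~$w_{k-1}$, so $E_{k-1}=F\cdot\sigma_j$ with $F\in\mathcal D^{\ge0}$. This would give $\mathrm{Hom}(L_j,E_{k-1})=\mathrm{Hom}(L_j[1],F)=0$, a contradiction.

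So the dimension vector of $L_j\cdot w_k$ is a positive root. Its cohomology lies in degrees $0$ and~$1$, hence $H^0(L_j\cdot w_k)\ne0$. By left exactness, this module embeds in~$H^0(E_k)$.
\end{proof}

Given $E\in\mathcal D$ and a vertex~$V$ of type $t$ or~$u$, choose $g\in V$ and put
\[ x(V)=\sum_i\rho_i\dim e_iH^0(E\cdot g), \]
where $i$ runs over the nodes over the type of~$V$. By~\eqref{E:Nat}, this does not depend on~$g$. Put $\lambda=2\cos(\pi/m)$.

\begin{lemm}\label{L:Convex}
Let $V\ne V'$ be vertices of one of the types $t,u$, and assume that both meet a vertex~$Z$ of the other type. Then
\[ x(V)+x(V')\ge\lambda\,x(Z). \]
The inequality is strict if $V$ has type~$t$ and $e_0H^0(E)\ne0$.
\end{lemm}

\begin{proof}
We treat the case where $V$ has type~$t$. The other case is the same, with the node~$0$ omitted. Take $g\in V\cap Z$ and $g'\in V'\cap Z$. The group $A_{S\setminus\{u\}}$ has a direct factor which is a braid group with first generator~$t$. The component of $g^{-1}g'$ in this factor is not in the subgroup generated by the other generators. By Dehornoy's theorem~\cite{D94}, such a braid or its inverse is represented by a word that contains~$t$ but not~$\overline t$. After exchanging $V$ and~$V'$ if necessary, we can thus join $g$ to~$g'$ by a word that contains~$t$ and none of $\overline t,u,\overline u$.

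Fix a node~$i$ over~$t$, and follow the module $M=H^0(E\cdot k)$ as $k$ runs along this word. Let $W$ be the sum of the spaces~$e_jM$, where $j$ runs over the neighbours of~$i$ that lie over~$u$ or are equal to~$0$. The maps~\eqref{E:Nat} identify all these spaces~$W$. The arrows define two subspaces of~$W$:
\[ W^-=\ker(W\to e_iM),\qquad W^+=\operatorname{im}(e_iM\to W), \]
the second being taken with the signs of~\eqref{E:Tri}.

Applying $\sigma_{i'}^{\pm1}$ with $i'\ne i$ changes neither subspace. When $\sigma_i$ is applied, the new~$W^+$ contains the old~$W^+$ by~\eqref{E:Nat}, and it contains the old~$W^-$ by~\eqref{E:Tri}. Since $\sigma_i$ is applied at least once and $\sigma_i^{-1}$ never, the initial~$W^-$ is contained in the final~$W^+$. Therefore
\[ \dim e_iH^0(E\cdot g)+\dim e_iH^0(E\cdot g')\ge\dim W. \]
Multiply by~$\rho_i$ and sum over~$i$. The right-hand side becomes $\lambda\,x(Z)$ plus a positive multiple of $\dim e_0H^0(E)$.
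\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Alt}]
(i) We check~\eqref{E:Above}, and we may assume $l\ge2$. Suppose that $V_0$ and~$V_l$ are above~$g$, but some~$V_i$ is not. All the~$V_i$ are above some $g_0\le g$. Going up from~$g_0$ to~$g$ one generator at a time, we find $b\in A$ and $s\in S$ with $bs\le g$ such that all the~$V_i$ are above~$b$, while some~$V_j$ is not above~$bs$. Translate so that $b=1$, and let $E$ be the sum of the~$L_i$ with $i$ over~$s$. By Lemma~\ref{L:Detect}, for $a\in A^+$ we have $H^0(E\cdot a)=0$ if and only if $s\le a$. Hence $x(V_0)=x(V_l)=0$.

We claim that $x(V_j)>0$. Write $V_j=aA_J$ with $a\in A^+$. If $x(V_j)=0$, then all the composition factors of $H^0(E\cdot a)$ lie over~$J$. Each of them is killed by the left exact functor $N\mapsto H^0(N\cdot\Delta_J)$. So $H^0(E\cdot a\Delta_J)=0$, whence $s\le a\Delta_J\in V_j$. This contradicts the choice of~$V_j$.

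By Lemma~\ref{L:Convex}, we have $x(V_{i-1})+x(V_{i+1})\ge\lambda\,x(V_i)$ for $0<i<l$. Multiply by $\sin(i\pi/l)$ and sum. Dividing by the positive number $\sum_i x(V_i)\sin(i\pi/l)$, we obtain $2\cos(\pi/l)\ge\lambda$. This is impossible for $l<m$.

(ii) Suppose that $V_6=V_0$. Translate so that $V_0=A_{S\setminus\{t\}}$, and take $E=L_0$. This object is fixed by all the elements of~$V_0$, so $x(V_1)=x(V_5)=0$. Lemma~\ref{L:Convex} gives
\[ x(V_3)\ge\lambda\,x(V_2),\qquad x(V_3)\ge\lambda\,x(V_4),\qquad x(V_2)+x(V_4)>\lambda\,x(V_3). \]
Hence $2x(V_3)>\lambda^2x(V_3)$, which is impossible since $\lambda^2\ge2$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:Sph}}\label{SS:SphProof}

Call a corner \emph{right} if its weight is~$\pi/2$, and \emph{acute} otherwise. An acute corner consists of two vertices whose types are adjacent in~$\Gamma$. As $\Gamma$ is a forest, Lemma~\ref{L:Side} shows that along consecutive acute corners of a chain or a cycle, the types alternate between the two ends of one edge. Note also that an edge with exponent at least~$6$ is a whole component of~$\Gamma$.

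\begin{lemm}\label{L:Between}
In a chain $(C_0,\dots,C_l)$ of weight less than~$\pi$, every term is between $C_0$ and~$C_l$.
\end{lemm}

\begin{proof}
This is trivial for $l\le1$. The chain has at most one right corner.

If $l=2$, we may assume that $C_1$ and~$C_2$ are vertices of adjacent types $u$ and~$t$. The only vertex of type~$t$ that meets~$C_2$ is~$C_2$ itself, and it does not meet~$C_0$. So Lemma~\ref{L:Gate} applies.

If $l\ge3$ and all the corners are acute, the types alternate along an edge $\{t,u\}$, and $l<\mu_{tu}\le m_{tu}$. So Lemma~\ref{L:Alt}(i) applies.

Finally, suppose that $l\ge3$ and one corner is right. The others have total weight less than~$\pi/2$. So $l=3$, and some corner has weight~$\pi/6$; its edge $\{t,u\}$ is a component of~$\Gamma$. Both $C_1$ and~$C_2$ belong to an acute corner, so they are vertices. By the flag property, $C_0$ lies in a vertex~$V_0$ disjoint from~$C_2$, and $C_3$ lies in a vertex~$V_3$ disjoint from~$C_1$. By Lemma~\ref{L:Side}, the types of $V_0,C_1,C_2,V_3$ alternate between $t$ and~$u$. Again Lemma~\ref{L:Alt}(i) applies.
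\end{proof}

Property (Path) now follows by induction on~$l$. For $l\ge1$, apply Lemma~\ref{L:Through} with $D=C_1$; the remaining path goes from~$C_1$ to~$C_l$.

For (Cyc), suppose that a cycle with $n$ terms has weight less than~$2\pi$. We first note that
\begin{equation}\label{E:Remove}
\text{removing any one term leaves a chain of weight at least~$\pi$.}
\end{equation}
Otherwise, choose elements $g,h$ of the removed term~$C$ in the two ends of the remaining chain. By Lemma~\ref{L:Between}, all the terms meet $I(g,h)\subseteq C$, which is impossible. In particular, no two consecutive corners are right, and so every term is a vertex.

Suppose that all the corners are acute. Then the types alternate along an edge $\{t,u\}$, and $n$ is even with $n<2\mu_{tu}$. The value $n=4$ contradicts~\eqref{E:Remove}. If $m_{tu}$ is $4$ or~$5$, the value $n=6$ contradicts Lemma~\ref{L:Alt}(ii). If $m_{tu}\ge6$, projecting to the direct factor $A_{\{t,u\}}$ gives a relation with $n<2m_{tu}$ alternating non-zero powers of $t$ and~$u$. There is no such relation \cite[Lemma~6]{AS}.

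Otherwise, the right corners cut the cycle into runs of acute corners, each alternating along one edge. A single right corner would join the two ends of one edge, and so be acute. Three or more would give weight at least $3(\pi/2+\pi/6)=2\pi$. So there are exactly two runs, along edges $e$ and~$e'$.

Let $t_0,\dots,t_k$ be the types in the run along~$e$, and let $t_{-1},t_{k+1}\in e'$ be the types of the two adjacent terms. The corners at both ends of the run are right, so $t_{-1},t_{k+1}\notin e$. By Lemma~\ref{L:Side}, $t_{-1}$ lies on the same side of the edge~$e$ as~$t_1$, and $t_{k+1}$ lies on the same side as~$t_{k-1}$. Hence $e$ is not a component of~$\Gamma$, so its corners have weight at least~$\pi/4$. Moreover $t_{-1}$ and~$t_{k+1}$ are equal or joined by $e'\ne e$, so they lie on the same side of~$e$. Therefore $t_1=t_{k-1}$, and $k$ is even. This run thus has weight at least~$\pi/2$, and so does the other. With the two right corners, the total is at least~$2\pi$, a contradiction. \qed

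\section{Cyclic type and the main theorems}

In Subsection~\ref{SS:Cyclic} we prove Property~H in cyclic type, where no non-spherical triple need exist. A normal form takes the place of the disc diagrams. Subsection~\ref{SS:End} completes the proofs.

\subsection{Cyclic type}\label{SS:Cyclic}

Assume that $A$ has cyclic type. Let $t_i$, with $i$ taken modulo~$n$, be the consecutive nodes of~$\Gamma$. We use the ordered structure introduced by Haettel~\cite{Ha} in type~$\widetilde A$; see also~\cite{Hu1}.

Let $\mathcal P$ be the set of pairs $(V,i)$, where $i\in\mathbb Z$ is called the \emph{height} and $V$ is a vertex of type~$t_i$. Write $(V,i)\preceq(V',j)$ if $V$ meets~$V'$ and $i\le j\le i+n$. Put $\varphi(V,i)=(V,i+n)$.

For $x=(R,i)$, the coset~$R$ is a group of spherical type whose Coxeter graph is the path $t_{i+1},\dots,t_{i+n-1}$. Taking traces on~$R$, we identify the elements strictly between $x$ and~$\varphi(x)$ with the vertices of~$R$. Both $x$ and~$\varphi(x)$ have trace~$R$. By Lemma~\ref{L:Side}, the relation~$\preceq$ is transitive on the interval $[x,\varphi(x)]$.

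\begin{lemm}\label{L:Meet}
The interval $[x,\varphi(x)]$ is a lattice. If two of its elements $y,y'$ have meet $z\ne x$, then every path in~$R$ from~$y$ to~$y'$ can be transformed into one that follows $(y,z,y')$.
\end{lemm}

\begin{proof}
Let $z\ne x$ be a maximal common lower bound of $y$ and~$y'$. We claim that $z$ is between $y$ and~$y'$ in~$R$. This is clear if $z$ is $y$ or~$y'$. Otherwise $z$ has some height $j\le i+n-2$. A vertex of type~$t_{j+1}$ meeting $z,y,y'$ would be a greater common lower bound. So the claim follows from Lemma~\ref{L:Gate}.

If $z'\ne x$ is another common lower bound, take $g\in y\cap z'$ and $h\in y'\cap z'$. Then $z$ meets $I(g,h)\subseteq z'$. So $z$ and~$z'$ are comparable, and $z'\preceq z$. Thus meets exist, and the interval, being bounded and of finite height, is a lattice. The last assertion follows from Lemma~\ref{L:Through} and from (Path) for the chain $(z,y')$.
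\end{proof}

We now apply the local-to-global theorem of Haettel and Huang \cite[Theorem~1.3 and its proof]{HH}, which rests on Bessis's work on Garside categories. For a reflexive and antisymmetric relation graded by heights, in which $x\preceq y$ is equivalent to $y\preceq\varphi(x)$ for an automorphism~$\varphi$, it has three hypotheses:
\begin{enumerate}
\item[(a)] if $a\preceq b\preceq c\preceq d$ and $a\preceq d$, then $a\preceq c$ is equivalent to $b\preceq d$;
\item[(b)] each interval $[x,\varphi(x)]$ is a lattice;
\item[(c)] the simplicial complex of finite sets of pairwise comparable elements is simply connected.
\end{enumerate}
Its conclusion is that the relations $x\preceq y$ are the simple morphisms of a Garside category, with Garside map $x\preceq\varphi(x)$, in which there is at most one morphism from one object to another.

Here (a) follows from transitivity on $[a,\varphi(a)]$ and on $[\varphi^{-1}(d),d]$, and (b) is Lemma~\ref{L:Meet}. For~(c), forget the heights. This maps the complex onto the nerve of the family of all vertices of~$A$, which is simply connected for the same reason as~$K$. The preimage of a closed simplex is the complex of subsets of diameter at most~$n$ of a non-empty $n$-periodic set of integers, and it is contractible. So the map is a homotopy equivalence.

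\begin{prop}\label{P:Cyclic}
Every Artin--Tits group of cyclic type has Property~H.
\end{prop}

\begin{proof}
Cut a closed path into pieces $P_0,\dots,P_N$ lying in vertices $V_0,\dots,V_N$, with $V_N=V_0$. Lift these vertices to a sequence
\[ x_0\preceq x_1\preceq\cdots\preceq x_N=\varphi^k(x_0). \]
Suppose that, for some~$i$ with $0<i<N$, the meet~$z$ of $\varphi(x_{i-1})$ and~$x_{i+1}$ in $[x_i,\varphi(x_i)]$ differs from~$x_i$. By Lemma~\ref{L:Meet}, we can transform~$P_i$ into three parts lying in $V_{i-1}$, $z$, and~$V_{i+1}$. Merge the outer parts with $P_{i-1}$ and~$P_{i+1}$, and replace~$x_i$ by~$z$. We still have $x_{i-1}\preceq z\preceq x_{i+1}$, and one height has increased. So this can happen only finitely often.

At the end, the sequence is a greedy normal form of the unique morphism from~$x_0$ to~$\varphi^k(x_0)$, possibly followed by identities. That normal form is $x_0,\varphi(x_0),\dots,\varphi^k(x_0)$. Hence the whole path now lies in~$V_0$, which has spherical type, and it can be emptied.
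\end{proof}

\subsection{Proof of Theorems 1 and 2}\label{SS:End}

Type~$\FCt$ passes to subsets of~$S$. By induction on~$|S|$, Propositions \ref{P:Sph} and~\ref{P:Step} show that every group of type~$\FCt$ satisfies (Cyc) and (Path), and hence has Property~H. Together with Proposition~\ref{P:Cyclic}, this proves Theorem~1.

Now let $A$ be any Artin--Tits group with Property~H. By \cite[Proposition~1.14]{DHR}, each multifraction~$\underline a$ that represents~$1$ reduces to a trivial one after $2p$ trivial entries are put in front of it, for some~$p$. For a given~$p$, whether this happens is decidable \cite[proof of Proposition~1.6]{DHR}. Whether $\underline a$ represents~$1$ is decidable as well \cite[Section~1]{O}. Let $f(\underline a)$ be the least suitable~$p$ if $\underline a$ represents~$1$, and~$0$ otherwise. Then $f$ is Turing-computable, and Theorem~2 follows. This is the only place where a result of~\cite{O} is used. \qed

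\medskip
The theorems say nothing about a group that is not of cyclic type and has a minimal non-spherical set of four or more generators. Proposition~\ref{P:Step} confines the remaining difficulty to graphs in which every pair and every triple is spherical: if (Cyc) and (Path) hold for those, then both conjectures hold for all Artin--Tits groups. The simplest cases that we cannot treat are the affine types $\widetilde B_3$ and~$\widetilde C_3$.

\begin{thebibliography}{99}

\bibitem{AS} K.\,I.~Appel and P.\,E.~Schupp, \emph{Artin groups and infinite Coxeter groups}, Invent. Math. 72 (1983), 201--220.

\bibitem{BCHMR} R.~Blasco-Garc\'ia, M.~Cumplido, D.\,F.~Holt, R.~Morris-Wright, and S.~Rees, \emph{Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams}, arXiv:2412.12195.

\bibitem{BCM} R.~Blasco-Garc\'ia, M.~Cumplido, and R.~Morris-Wright, \emph{The word problem is solvable for 3-free Artin groups in quadratic time}, arXiv:2204.03523.

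\bibitem{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. 351 (2011), 1005--1017.

\bibitem{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem{BIRS} A.\,B.~Buan, O.~Iyama, I.~Reiten, and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem{Cr} J.~Crisp, \emph{Injective maps between Artin groups}, in: Geometric Group Theory Down Under, de Gruyter, 1999, 119--137.

\bibitem{CMV} M.~Cumplido, A.~Martin, and N.~Vaskou, \emph{Parabolic subgroups of large-type Artin groups}, Math. Proc. Cambridge Philos. Soc. 174 (2023), 393--414.

\bibitem{D94} P.~Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. 345 (1994), 115--150.

\bibitem{D1} P.~Dehornoy, \emph{Multifraction reduction I: The 3-Ore case and Artin--Tits groups of type FC}, arXiv:1606.08991.

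\bibitem{D2} P.~Dehornoy, \emph{Multifraction reduction II: Conjectures for Artin--Tits groups}, arXiv:1606.08995.

\bibitem{DG} P.~Dehornoy and E.~Godelle, \emph{A conjecture about Artin--Tits groups}, arXiv:1110.3600.

\bibitem{DHR} P.~Dehornoy, D.\,F.~Holt, and S.~Rees, \emph{Multifraction reduction IV: Padding and Artin--Tits monoids of sufficiently large type}, arXiv:1701.06413.

\bibitem{Go} E.~Godelle, \emph{Morphismes injectifs entre groupes d'Artin--Tits}, Algebr. Geom. Topol. 2 (2002), 519--536.

\bibitem{GP} E.~Godelle and L.~Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012), 1339--1364.

\bibitem{GR} E.~Godelle and S.~Rees, \emph{Rewriting systems in sufficiently large Artin--Tits groups}, arXiv:1511.02789.

\bibitem{Ha} T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. 24 (2024).

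\bibitem{HH} T.~Haettel and J.~Huang, \emph{Lattices, Garside structures and weakly modular graphs}, arXiv:2211.03257.

\bibitem{Hu1} J.~Huang, \emph{Labeled four cycles and the $K(\pi,1)$-conjecture for Artin groups}, arXiv:2305.16847.

\bibitem{Hu2} J.~Huang, \emph{Cycles in spherical Deligne complexes and application to $K(\pi,1)$-conjecture for Artin groups}, arXiv:2405.12068.

\bibitem{HP} J.~Huang and P.~Przytycki, \emph{353-combinatorial curvature and the 3-dimensional $K(\pi,1)$ conjecture}, arXiv:2509.06914.

\bibitem{vdL} H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, PhD thesis, Nijmegen, 1983.

\bibitem{MW} J.~McCammond and D.~Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. 84 (2002), 599--644.

\bibitem{O} OpenAI, \emph{Parabolic intersections in Artin groups}, preprint, September 2026, github.com/openai/math.

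\end{thebibliography}

\end{document}
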